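# A short proof of the Barral–Jin tail theorem for log-infinitely divisible cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral and Jin found the power-law tail of the total mass of an exact scaling log-infinitely divisible cascade. We give a short proof under the same hypotheses and with the same constant. One inequality, obtained by cutting the interval into four quarters, yields non-degeneracy, the subcritical moments and the finiteness of the tail constant. The classical key renewal theorem does the rest. As complements, we obtain exact asymptotics in most of the lattice case and give a short proof of their theorem on the growth of moments.

## 1. The theorem and its background

### The model

We use the model of [BJ], which is a version of the cascades of [BM] and [BaMu]. Equip the upper half-plane with the measure $\lambda(dx\,dy)=y^{-2}dx\,dy$. Let $\Lambda$ be an independently scattered, infinitely divisible random measure with intensity $\lambda$, Gaussian coefficient $\sigma^2$ and Lévy measure $\nu$. Assume that $(\sigma,\nu)\ne(0,0)$ and $\int_1^\infty e^x\nu(dx)<\infty$, and choose the drift so that $\mathbb E e^{\Lambda(B)}=1$. Then for $q\ge0$,
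$$
\mathbb E e^{q\Lambda(B)}=e^{\Psi(q)\lambda(B)},\qquad 
\Psi(q)=\frac{\sigma^2}{2}q(q-1)+\int\big(e^{qx}-1-q(e^x-1)\big)\,\nu(dx),
$$
where the value $+\infty$ is allowed. Put $\varphi(q)=\Psi(q)-(q-1)$. This function is strictly convex where it is finite, and $\varphi(1)=0$.

Let $I=[0,1]$. For a point $t\in I$, an interval $J\subset I$ and $0<\varepsilon\le1$, set
$$
V(t)=\{(x,y):-y/2<x-t\le y/2\},\qquad V(J)=\bigcap_{t\in J}V(t),
$$
$$
V_\varepsilon(t)=\big(V(t)\setminus V(I)\big)\cap\{y\ge\varepsilon\},\qquad 
\mu_\varepsilon(dt)=e^{\Lambda(V_\varepsilon(t))}\,dt .
$$
As $\varepsilon\downarrow0$, the measures $\mu_\varepsilon$ form a positive martingale. The cascade $\mu$ is its almost sure weak limit [K]. Write
$$
Z=\mu(I),\qquad X=\mu([0,\tfrac12]),\qquad Y=\mu([\tfrac12,1]),
$$
and define $Z_\varepsilon,X_\varepsilon,Y_\varepsilon$ in the same way from $\mu_\varepsilon$.

**Theorem 1** (Barral–Jin [BJ, Theorem 1.4]). *Suppose that $\varphi(\zeta)=0$ for some $\zeta>1$, and that the left derivative $\varphi'(\zeta)$ is finite.*

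*(i) If $\sigma\neq0$, or if $\nu$ is not carried by any lattice $h\mathbb Z$, then*
$$
\lim_{x\to\infty}x^\zeta\,\mathbb P(Z>x)=d:=\frac{2\,\mathbb E\big(Z^{\zeta-1}X-X^\zeta\big)}{\zeta\,\varphi'(\zeta)\log 2}\in(0,\infty).
$$

*(ii) Otherwise,*
$$
0<\liminf_{x\to\infty}x^\zeta\,\mathbb P(Z>x)\le\limsup_{x\to\infty}x^\zeta\,\mathbb P(Z>x)<\infty .
$$

The hypotheses allow $\Psi(q)=\infty$ for every $q>\zeta$, and so does our proof.

### Previous proofs

For cascades on trees, the result is due to Guivarc'h [Gu] and was extended by Liu [L]. The difficulty in Theorem 1 is that $X$ and $Y$ are dependent at all scales.

Barral and Jin first establish non-degeneracy, and they take the finiteness of the moments of order $q<\zeta$ from [BaMu]. They then derive a random difference equation under the Peyrière measure and apply Goldie's implicit renewal theorem [Go]. Their main step is the bound $\mathbb E(XY^{\zeta-1})<\infty$ [BJ, Proposition 6.1]. Its proof splits $\zeta-1$ into integer and fractional parts, applies Doob's inequality under tilted measures, rearranges a multipoint correlation formula, and estimates a singular integral whose dimension grows with $\zeta$. I know of no other proof in this generality.

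For Gaussian chaos there are later approaches, by Rhodes and Vargas [RV] in dimension two and by Wong [W1] in all dimensions. Both start from Girsanov localisation and take the moment criterion as known. The first continues with a Brownian path decomposition, and the second with Goldie's theorem and a Tauberian argument. They treat more general Gaussian fields and give explicit constants in dimensions one and two, but they do not cover $\nu\ne0$.

### What is new

Our proof rests on one estimate for the cross term $\mathbb E(Z_\varepsilon^q-X_\varepsilon^q-Y_\varepsilon^q)$, namely Proposition 3. The idea is as follows. The total mass reproduces itself in *two* intervals of length $1/2$, and this recursion is critical at $q=\zeta$. The cross term reproduces itself in only *one* such interval, the middle one, up to an error coming from separated intervals. Its recursion therefore contracts by a factor $1/2$, even at $q=\zeta$.

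This estimate replaces the non-degeneracy theorem, the moment theorem and Proposition 6.1 of [BJ]. It uses only scaling and the inequalities of Jensen and Hölder, and its proof is the same for all $\zeta$. The function $\mathbb E(Z-x)_+$ then satisfies an ordinary renewal equation, so we need neither the Peyrière measure nor implicit renewal theory. Beyond the definition of $\mu$ and basic martingale theory, the only result we quote is the key renewal theorem.

Sections 2–4 contain the whole proof. Section 5 gives two complements that are not needed for it.

Several ingredients have precedents. Separating coarse and fine scales is standard; see [BaMu]. Joint moments of adjacent sets are controlled through separated sets, for critical Gaussian chaos, in [BKNSW]; see also [W2]. The cross term is the usual form of the tail constant on trees [JO]. Integrating the tail, and deducing direct Riemann integrability from monotonicity, are devices from [Go].

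## 2. Scaling

Each $\mu_\varepsilon(J)$ is a martingale with mean $|J|$. By Fatou's lemma, $\mathbb E\mu(O)\le|O|$ for relatively open $O\subset I$. Hence a fixed point almost surely carries no mass, $\mu_\varepsilon(J)\to\mu(J)$ almost surely for each interval $J$, and $Z=X+Y$.

At height $y$, the set $V(J)$ has width $(y-|J|)_+$. Integrating gives
$$
\lambda(V_\varepsilon(t))=1+\log\frac1\varepsilon,\qquad 
\lambda\big(V(J)\setminus V(I)\big)=\log\frac1{|J|}. \tag{1}
$$
For $q\ge1$ with $\Psi(q)<\infty$, Jensen's inequality shows that $\|Z_\varepsilon\|_q$ is finite and increases as $\varepsilon$ decreases.

Let $J=[t_0,t_0+r]\subset I$ and $\varepsilon\le r$. For $s\in I$, the set $V_\varepsilon(t_0+rs)$ consists of $V(J)\setminus V(I)$ and a part outside $V(J)$. That second part is the image of $V_{\varepsilon/r}(s)$ under the map $(x,y)\mapsto(t_0+rx,ry)$, which preserves $\lambda$. Therefore
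$$
\big(\mu_\varepsilon(t_0+rB)\big)_{B\subset I}\overset{\rm law}{=}\big(A_r\,\mu_{\varepsilon/r}(B)\big)_{B\subset I},
\qquad\text{and so}\qquad \mu(J)\overset{\rm law}{=}A_rZ. \tag{2}
$$
Here $A_r$ has the law of $re^{\Lambda(V(J)\setminus V(I))}$ and is independent of the cascade. We write $A=A_{1/2}$. By (1),
$$
\mathbb EA_r^q=r^{1-\varphi(q)},\qquad 2\,\mathbb EA^q=2^{\varphi(q)}. \tag{3}
$$

## 3. The cross term

Fix $q>1$ with $\varphi(q)\le0$, and put
$$
p=\max(1,q-\tfrac12)<q,\qquad K=(4e)^{\Psi(q)},\qquad \Delta(a,b)=(a+b)^q-a^q-b^q .
$$

**Lemma 2.** *If $\varepsilon\le\frac14$ and the intervals $J,J'\subset I$ are at distance at least $\frac14$, then*
$$
\mathbb E\Big[\min\big(\mu_\varepsilon(J),\mu_\varepsilon(J')\big)\,Z_\varepsilon^{q-1}\Big]\le K\,\|Z_\varepsilon\|_p^q .
$$

*Proof.* Let $\mathcal F$ be the $\sigma$-field generated by $\Lambda$ on $\{y<\frac14\}$. Write
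$$
\mu_\varepsilon(dt)=e^{\Lambda(V_{1/4}(t))}\rho(dt),\qquad \rho(dt)=e^{\Lambda(V_\varepsilon(t)\setminus V_{1/4}(t))}\,dt .
$$
The measure $\rho$ is $\mathcal F$-measurable. The weight in front of it is independent of $\mathcal F$, and by (1) it has mean $1$ and $q$-th moment $K$. So $\rho(I)=\mathbb E[Z_\varepsilon\mid\mathcal F]$, and for every interval $B$, Jensen's inequality gives
$$
\mathbb E[\mu_\varepsilon(B)^q\mid\mathcal F]\le K\rho(B)^q .
$$
By the conditional Hölder inequality, the expectation in the lemma is therefore at most
$$
K\,\mathbb E\big[S\,\rho(I)^{q-1}\big],\qquad\text{where } S=\min\big(\rho(J),\rho(J')\big).
$$

Below height $\frac14$, the cones over $J$ do not meet the cones over $J'$. Thus $\rho(J)$ and $\rho(J')$ are independent, and
$$
\mathbb ES^{2p}\le\mathbb E\rho(J)^p\;\mathbb E\rho(J')^p\le\|\rho(I)\|_p^{2p}.
$$
Since $\frac1{2p}+\frac{q-1}{p}\le1$, Hölder's inequality gives
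$$
\mathbb E\big[S\,\rho(I)^{q-1}\big]\le\|S\|_{2p}\,\|\rho(I)\|_p^{q-1}\le\|\rho(I)\|_p^q\le\|Z_\varepsilon\|_p^q .\qquad\square
$$

**Proposition 3.** *There is a constant $C$ such that, for all $\varepsilon=2^{-n}$ with $n\ge1$,*
$$
D_\varepsilon:=\mathbb E\,\Delta(X_\varepsilon,Y_\varepsilon)\le C\,\|Z_\varepsilon\|_p^q .
$$

*Proof.* The function $\Delta$ is symmetric, vanishes on the axes, and satisfies $0\le\partial_a\Delta(a,b)\le q(a+b)^{q-1}$. Hence, for $a,b,c\ge0$,
$$
\Delta(a+c,b)-\Delta(a,b)\le q\min(c,b)\,(a+b+c)^{q-1}.
$$
Indeed, the bound with $c$ is the mean value theorem, and the bound with $b$ holds for $\Delta(a+c,b)$ itself.

Let $\varepsilon\le\frac14$, and let $M_1,\dots,M_4$ be the $\mu_\varepsilon$-masses of the four quarters of $I$, from left to right. Use the last inequality to remove first $M_1$ and then $M_4$:
$$
\Delta(M_1+M_2,M_3+M_4)\le\Delta(M_2,M_3)+qZ_\varepsilon^{q-1}\big[\min(M_1,M_3+M_4)+\min(M_2,M_4)\big].
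$$
By (2) applied to $[\frac14,\frac34]$, the pair $(M_2,M_3)$ has the law of $(AX_{2\varepsilon},AY_{2\varepsilon})$. By (3), $\mathbb EA^q\le\frac12$. Lemma 2 applies to both minima. Taking expectations gives
$$
D_\varepsilon\le\tfrac12D_{2\varepsilon}+2qK\,\|Z_\varepsilon\|_p^q .
$$
Since $\|Z_{2\varepsilon}\|_p\le\|Z_\varepsilon\|_p$, induction yields $D_\varepsilon\le D_{1/2}+4qK\|Z_\varepsilon\|_p^q$. This suffices, because $D_{1/2}\le\mathbb EZ_{1/2}^q<\infty$ and $\|Z_\varepsilon\|_p\ge1$. $\square$

**Corollary 4.**

*(a) If $q>1$ and $\varphi(q)<0$, then $Z_\varepsilon\to Z$ in $L^q$. In particular, $\mathbb EZ=1$ and $\mathbb EZ^q<\infty$.*

*(b) If $\zeta>1$ and $\varphi(\zeta)=0$, then $D:=\mathbb E(Z^\zeta-X^\zeta-Y^\zeta)<\infty$.*

*Proof.* (a) For $\varepsilon=2^{-n}$, we get from (2), (3) and Proposition 3 that
$$
\mathbb EZ_\varepsilon^q=2^{\varphi(q)}\,\mathbb EZ_{2\varepsilon}^q+D_\varepsilon\le2^{\varphi(q)}\,\mathbb EZ_\varepsilon^q+C\|Z_\varepsilon\|_p^q .
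$$
Thus $\|Z_\varepsilon\|_q\le C'\|Z_\varepsilon\|_p$. Since $\|Z_\varepsilon\|_1=1$ and $1\le p<q$, Hölder's inequality gives $\|Z_\varepsilon\|_p\le\|Z_\varepsilon\|_q^\theta$ for some $\theta=\theta(p,q)<1$. So the martingale $Z_\varepsilon$ is bounded in $L^q$, and it converges in $L^q$.

(b) By strict convexity, $\varphi<0$ on $(1,\zeta)$. Apply Proposition 3 with $q=\zeta$. Its right side is bounded by (a), because $p<\zeta$. Since $\Delta\ge0$, Fatou's lemma gives the claim. $\square$

## 4. Proof of Theorem 1

We use the following classical result [F, Chapter XI, §§1 and 9].

**Key renewal theorem.** *Let $F$ be a probability law on $\mathbb R$ with finite mean $m>0$. Let $g\ge0$ be continuous with $\sum_{k\in\mathbb Z}\sup_{[k,k+1]}g<\infty$, and put $f=\sum_{n\ge0}g*F^{*n}$.*

- *If $F$ is not carried by any lattice $\ell\mathbb Z$, then $f(u)\to\frac1m\int g$ as $u\to+\infty$.*
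- *Otherwise $F$ is called arithmetic. If $\ell$ is the largest such number, then for every $u$,*
$$
\lim_{n\to+\infty}f(u+n\ell)=R(u):=\frac\ell m\sum_{k\in\mathbb Z}g(u+k\ell).
$$

**Step 1: the renewal equation.** For $x>0$, let
$$
H(x)=\mathbb E(Z-x)_+=\int_x^\infty\mathbb P(Z>y)\,dy .
$$
Comparing $x$ with $X$ and $Y$ verifies the identity
$$
(Z-x)_+-(X-x)_+-(Y-x)_+=\min\{x,\,X,\,Y,\,(Z-x)_+\}. \tag{4}
$$
Let $G(x)$ be the expectation of either side. By (2),
$$
H(x)=2\,\mathbb E[A\,H(x/A)]+G(x).
$$
This equation reads $f=f*F+g$, where
$$
f(u)=e^{(\zeta-1)u}H(e^u),\qquad g(u)=e^{(\zeta-1)u}G(e^u),\qquad F(dv)=2\,\mathbb E[A^\zeta;\ \log A\in dv].
$$
By (3) and its left derivative at $\zeta$, the measure $F$ is a probability law with mean $m=\varphi'(\zeta)\log2$. This mean is finite by hypothesis and positive by strict convexity.

Choose $q\in(1,\zeta)$. Since $(z-x)_+\le z^qx^{1-q}$, we have $f(u)\le e^{(\zeta-q)u}\,\mathbb EZ^q$. Then (3) and Corollary 4(a) give
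$$
f*F^{*n}(u)\le2^{n\varphi(q)}e^{(\zeta-q)u}\,\mathbb EZ^q\longrightarrow0 .
$$
Iterating the equation therefore gives $f=\sum_{n\ge0}g*F^{*n}$.

**Step 2: the function $g$.** We have $\int_0^\infty x^{\zeta-2}(z-x)_+\,dx=z^\zeta/(\zeta(\zeta-1))$. So the left side of (4), Tonelli's theorem and Corollary 4(b) give
$$
\int_{\mathbb R}g=\frac{D}{\zeta(\zeta-1)}<\infty .
$$
The right side of (4) shows that $g$ is continuous and nonnegative, and that $G(x)/x$ is nonincreasing. Thus $e^{-\zeta u}g(u)$ is nonincreasing, and
$$
\sup_{[k,k+1]}g\le e^{2\zeta}\int_{k-1}^kg .
$$
Hence the key renewal theorem applies.

Since $\mathbb EZ=1$, we have $f\not\equiv0$, and so $g\not\equiv0$. It follows that $D>0$. By monotonicity, $g(u)>0$ for all sufficiently negative $u$.

**Step 3: conclusion.** For $s>1$,
$$
\frac{H(x)-H(sx)}{(s-1)x}\le\mathbb P(Z>x)\le\frac{H(x/s)-H(x)}{(1-1/s)x}. \tag{5}
$$

Suppose that $F$ is not arithmetic. Then $x^{\zeta-1}H(x)\to D/(\zeta(\zeta-1)m)$. Letting $x\to\infty$ and then $s\downarrow1$ in (5) gives
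$$
x^\zeta\,\mathbb P(Z>x)\longrightarrow\frac{D}{\zeta m}\in(0,\infty).
$$
This limit equals $d$. Indeed,
$$
Z^\zeta-X^\zeta-Y^\zeta=(Z^{\zeta-1}X-X^\zeta)+(Z^{\zeta-1}Y-Y^\zeta),
$$
and the two nonnegative terms on the right have the same law, by reflection about $\frac12$.

Suppose that $F$ is arithmetic. Then $f(n\ell)\to R(0)\in(0,\infty)$. As $H$ is monotone, $x^{\zeta-1}H(x)$ stays between two positive constants for large $x$. Inequality (5), with $s$ fixed and large enough, gives the bounds in (ii). These bounds therefore hold whether or not $F$ is arithmetic.

Finally, if $F$ is carried by $\ell\mathbb Z$, then so is the law of $\log A$. With $\xi=2\pi/\ell$, the Lévy–Khintchine formula gives
$$
0=-\log_2\big|\mathbb Ee^{i\xi\log A}\big|=\frac{\sigma^2\xi^2}{2}+\int(1-\cos\xi x)\,\nu(dx).
$$
Thus $\sigma=0$ and $\nu$ is carried by $\ell\mathbb Z$. So $F$ is not arithmetic in case (i), and Theorem 1 is proved. $\blacksquare$

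## 5. Two complements

In this section we write $\gamma=\int(1-e^x)\,\nu(dx)$ whenever the integral is defined.

### 5.1. The lattice case

The renewal equation gives more than the two-sided bounds stated in [BJ].

**Proposition 5.** *In case (ii) of Theorem 1, if $\gamma\ne1$, then $x^\zeta\,\mathbb P(Z>x)\to d$ as well.*

*Proof.* By Step 3 we may assume that $F$ is arithmetic, so that $\nu$ is a finite measure on $\ell\mathbb Z$. Then $\Lambda(B)\in\gamma\lambda(B)+\ell\mathbb Z$ almost surely, and hence $\log A_r\in(1-\gamma)\log r+\ell\mathbb Z$.

Split $I$ at a point $r\in(0,1)$. Since (4) is nonnegative for any two masses, (2) gives
$$
f(u)\ge\mathbb E\big[A_r^\zeta f(u-\log A_r)\big]+\mathbb E\big[A_{1-r}^\zeta f(u-\log A_{1-r})\big].
$$
Replace $u$ by $u+n\ell$ and let $n\to\infty$. Fatou's lemma and $\mathbb EA_r^\zeta=r$ give
$$
R(u)\ge r\,R\big(u-(1-\gamma)\log r\big)+(1-r)\,R\big(u-(1-\gamma)\log(1-r)\big).
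$$

Take $u$ to be a minimum point of the continuous periodic function $R$. Then $u-(1-\gamma)\log r$ is a minimum point for every $r\in(0,1)$. These points fill a half-line, so $R$ is constant and equals its mean $\frac1m\int g$.

The monotone functions $u\mapsto e^{-(\zeta-1)u}f(u+n\ell)$ converge to a continuous limit, so they converge uniformly on $[0,\ell]$. Hence $f(u)\to\frac1m\int g$, and we conclude as in Step 3. $\square$

We make no claim about the existence of the limit in the lattice case with $\gamma=1$.

### 5.2. When all moments are finite

The other main result of [BJ] extends a theorem of Kahane [KP].

**Theorem 6** ([BJ, Theorem 1.3]). *We have $0<\mathbb EZ^q<\infty$ for all $q>1$ if and only if*
$$
\sigma=0,\qquad\nu((0,\infty))=0,\qquad\gamma\le1. \tag{6}
$$
*In that case $\log\mathbb EZ^q\sim\gamma\,q\log q$ as $q\to\infty$.*

The further condition $\int(1\wedge|x|)\,\nu(dx)<\infty$ listed in [BJ] follows from (6).

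*Proof.* **The criterion.** For $q>1$,
$$
\frac{\Psi(q)}{q-1}=\frac{\sigma^2q}2+\int\Big(\frac{e^{qx}-e^x}{q-1}+1-e^x\Big)\nu(dx).
$$
The integrand is nonnegative and increases with $q$. So the ratio increases to $\gamma$ if $\sigma=0$ and $\nu((0,\infty))=0$, and to $\infty$ otherwise. Thus (6) is equivalent to $\varphi\le0$ on $(1,\infty)$, and by strict convexity to $\varphi<0$ there.

Corollary 4(a) now proves that (6) is sufficient. Conversely, if $0<\mathbb EZ^q<\infty$, then
$$
\mathbb EZ^q\ge\mathbb EX^q+\mathbb EY^q=2^{\varphi(q)}\,\mathbb EZ^q
$$
forces $\varphi(q)\le0$.

**Integer moments.** Assume (6). Since $\|Z\|_q$ is monotone in $q$, it suffices to treat integers $q=n\ge3$. As in [BaMu] and [BJ], we expand the moment. Given $t_1<\dots<t_n$, let $N(z)$ be the number of indices $i$ with $z\in V(t_i)\setminus V(I)$. Note that $\Psi\ge0$ on the nonnegative integers. Expanding $\mathbb EZ_\varepsilon^n$, and then using Corollary 4(a) and monotone convergence, gives
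$$
\mathbb EZ^n=n!\int_{0<t_1<\dots<t_n<1}\exp\Big(\int\Psi(N)\,d\lambda\Big)\,dt_1\cdots dt_n. \tag{7}
$$
The indices counted by $N(z)$ are consecutive. So for $k\ge1$, the number $(N(z)-k)_+$ counts the indices $i$ with $z\in V([t_i,t_{i+k}])\setminus V(I)$. By (1),
$$
\exp\int(N-k)_+\,d\lambda=\prod_{i=1}^{n-k}\frac1{t_{i+k}-t_i}. \tag{8}
$$

**Lower bound.** Let $0<\gamma'<\gamma$. Since $\Psi(j)/(j-1)\to\gamma$, there is $k\ge1$ such that $\Psi(j)\ge\gamma'(j-k)_+$ for all integers $j\ge0$. Restrict (7) to $t_i\in(\frac{i-1}n,\frac in)$ and use (8). For $n>k$ this gives
$$
\mathbb EZ^n\ge\frac{n!}{n^n}\Big(\frac n{k+1}\Big)^{\gamma'(n-k)},
$$
so $\log\mathbb EZ^n\ge\gamma'n\log n-O(n)$.

**Upper bound.** Let $a=\gamma-\Psi(2)=\int e^x(1-e^x)\,\nu(dx)>0$. The convex function $\Psi$ has slope at most $\gamma$, so for integers $j\ge0$,
$$
\Psi(j)\le(\gamma-a)(j-1)_++a(j-2)_+ .
$$
Put $x_i=t_{i+1}-t_i$. By (8), the integrand in (7) is at most $\prod_{i=1}^{n-1}x_i^{a-\gamma}\prod_{i=1}^{n-2}(x_i+x_{i+1})^{-a}$, which equals
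$$
\Big(\prod_{i=1}^{n-1}x_i\Big)^{1-\gamma}(x_1x_{n-1})^{a/2}\;\prod_{i=1}^{n-2}\Big(\frac{\sqrt{x_ix_{i+1}}}{x_i+x_{i+1}}\Big)^a\;\prod_{i=1}^{n-1}\frac1{x_i}.
$$
Since $\sum x_i\le1$ and $\gamma\le1$, the first factor is at most $(n-1)^{-(1-\gamma)(n-1)}$. Bound $x_{n-1}^{a/2}$ by $1$, and integrate over $x_{n-1},\dots,x_2$ in turn, using
$$
\int_0^\infty\Big(\frac{\sqrt{xy}}{x+y}\Big)^a\frac{dy}y\le\int_{\mathbb R}e^{-a|v|/2}\,dv=\frac4a .
$$
The remaining integral over $x_1,t_1\in(0,1)$ equals $2/a$. Therefore
$$
\mathbb EZ^n\le n!\,(n-1)^{-(1-\gamma)(n-1)}\,(4/a)^{n-1},
$$
so $\log\mathbb EZ^n\le\gamma n\log n+O(n)$. Letting $\gamma'\uparrow\gamma$ in the lower bound completes the proof. $\square$
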